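# A short proof of convergence to the Lamb–Oseen vortex in exterior domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iftimie, Karch and Lacave proved that a two-dimensional Navier–Stokes flow outside an obstacle converges to the Lamb–Oseen vortex if its circulation is small, depending on the domain and on the finite-energy part of the data. We give a short proof whose estimates use only the energy method, the spectral theorem, and the Gagliardo–Nirenberg and Poincaré inequalities. The resulting threshold on the circulation is an absolute constant. The main step is a scalar differential inequality, valid for every circulation.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a smooth exterior domain. We consider

$$
\partial_tu-\Delta u+u\cdot\nabla u+\nabla q=0,\qquad \operatorname{div}u=0,\qquad u|_{\partial\Omega}=0,\qquad u(0)=u_0. \tag{1}
$$

With $x^\perp=(x_2,-x_1)$, the Lamb–Oseen vortex is

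$$
\Theta(t,x)=\frac{x^\perp}{2\pi|x|^2}\Bigl(1-e^{-|x|^2/4t}\Bigr).
$$

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. As in [5], "the solution" of (1) is the global solution of Kozono and Yamazaki [8], recalled in §2.3.

**Theorem.** *There are absolute constants $\alpha_0,C_1>0$ with the following property. Let $\alpha\in\mathbb R$, and let $u_0$ be divergence free and tangent to $\partial\Omega$, with $u_0-\alpha\Theta(1)\in L^2(\Omega)$. Then the solution of (1) satisfies*

$$
\liminf_{t\to\infty}\|u(t)-\alpha\Theta(t)\|_2\le C_1\alpha^2. \tag{2}
$$

*If $|\alpha|\le\alpha_0$, then*

$$
\lim_{t\to\infty}t^{\frac12-\frac1p}\|u(t)-\alpha\Theta(t)\|_p=0\qquad\text{for every }p\in[2,\infty). \tag{3}
$$

The main theorem of Iftimie, Karch and Lacave [5] is (3) for one obstacle, $p>2$, and

$$
u_0=\tilde u_0+\alpha H_\Omega,\qquad \tilde u_0\in L^2_\sigma(\Omega),\qquad |\alpha|\le\alpha_0(\tilde u_0,\Omega).
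$$

Here $H_\Omega$ is the smooth divergence-free, curl-free field that is tangent to $\partial\Omega$, vanishes at infinity, and has circulation $1$ in the direction of $x^\perp$.

These data satisfy our hypothesis. Indeed, $(H_\Omega)_1-i(H_\Omega)_2$ is holomorphic, and the coefficient of $1/z$ in its Laurent series is fixed by the zero flux and the unit circulation. Hence $H_\Omega=x^\perp/(2\pi|x|^2)+O(|x|^{-2})$, and $H_\Omega-\Theta(1)\in L^2(\Omega)$. So our theorem contains that of [5].

### Previous results

- The proof in [5] uses Lebesgue and Lorentz space decay estimates for the exterior Stokes semigroup, the small-obstacle limit of [4], and a compactness argument. It also uses the decay of finite-energy solutions [1] and the decay of small $L^{2,\infty}$ solutions [8]. The later paper [6] treats more general data by a cut-off argument, still using the exterior Stokes estimates.
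- Gallay and Maekawa [3] (see also [2]) obtained convergence in $L^2$, with a rate, for perturbations in $L^2\cap L^r$, $1<r<2$. Their threshold depends only on $r$. They combine a logarithmic energy estimate, an evolution equation for a fractional primitive of the perturbation, and a Fujita–Kato argument. Their threshold tends to zero as $r\to2$, so general $L^2$ perturbations are not covered.
- Maekawa [10] proved that small $L^{2,\infty}$ solutions are asymptotically stable under arbitrarily large finite-energy perturbations. A threshold independent of $\tilde u_0$ should therefore be credited to him. I quote this result from memory and do not use it.

### What is new

The contribution is the proof, and specifically Step 2 below. That step derives (2) in a few lines from a bound on the dissipation, for arbitrary $L^2$ perturbations. I have not seen (2) stated elsewhere.

Step 2 replaces both the fractional primitive of [3] and the reduction to small data in [5]. There is no comparison with an auxiliary Navier–Stokes solution, no separate analysis of the linear asymptotics, and no compactness argument. We quote no decay theorem for either the Stokes or the Navier–Stokes equations. In particular, the decay of finite-energy solutions [1, 11] is not an input: it is recovered as the case $\alpha=0$.

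The remaining ideas are known, and we prove what we need of them. The truncated vortex and the logarithmic bound of Step 1 are due to Gallay and Maekawa [3]; we shorten the derivation by using a time-independent comparison field. Step 3 combines Kato's weighted norms [7] with the $\limsup$ argument of [5, §3.2]. The use of a negative norm in Step 2 is in the spirit of Fourier splitting [12, 1] and of [3].

## 2. Setting

The letter $C$ denotes absolute constants, and $C_p$ constants depending only on $p$. The letter $K$ denotes constants that may depend on the domain, the data and other fixed parameters, but never on the times $t$ and $T$.

### 2.1. The Stokes semigroup

Let $L^2_\sigma$ and $\mathcal V$ be the closures in $L^2$ and $H^1$ of the divergence-free fields in $C_c^\infty(\Omega)$. Let $(\cdot,\cdot)$ be the $L^2$ inner product. Extension by zero and the Gagliardo–Nirenberg inequality in $\mathbb R^2$ give

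$$
\|\phi\|_p\le C_p\|\phi\|_2^{2/p}\|\nabla\phi\|_2^{1-2/p},\qquad \phi\in\mathcal V,\quad 2\le p<\infty. \tag{4}
$$

The Stokes operator $A$ is the self-adjoint operator on $L^2_\sigma$ with quadratic form $\|\nabla\phi\|_2^2$ on $\mathcal V$. It is nonnegative and injective. By the spectral theorem, $S(t)=e^{-tA}$ is a contraction, and for $a\in L^2_\sigma$ and $\phi\in\mathcal V$,

$$
\|\nabla S(t)a\|_2\le t^{-1/2}\|a\|_2,\qquad \|\nabla S(t)\phi\|_2\le\|\nabla\phi\|_2,\qquad \lim_{t\to\infty}\|S(t)a\|_2=0. \tag{5}
$$

For $f\in\mathcal V'$, put

$$
\|f\|_*=\sup\{\langle f,\phi\rangle:\ \phi\in\mathcal V,\ \|\nabla\phi\|_2\le1\},
$$

and define $S(t)f\in L^2_\sigma$ by $(S(t)f,a)=\langle f,S(t)a\rangle$. Then $\|S(t)f\|_2\le t^{-1/2}\|f\|_*$ by (5). Writing $S(t)=S(t/2)S(t/2)$ and using (4) and (5), we obtain for $2\le p<\infty$

$$
\|S(t)a\|_p\le C_p\,t^{\frac1p-\frac12}\|S(t/2)a\|_2,\qquad \|S(t)f\|_p\le C_p\,t^{\frac1p-1}\|f\|_*. \tag{6}
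$$

### 2.2. The truncated vortex

Choose $\rho\ge1$ with $\{|x|\ge\rho\}\subset\Omega$. Let $\chi:\mathbb R^2\to[0,1]$ be smooth and radial, equal to $0$ for $|x|\le\rho$ and to $1$ for $|x|\ge2\rho$, with $|x||\nabla\chi|\le C$. Set

$$
U(t,x)=\chi(x)\Theta(t,x).
$$

This field is divergence free, vanishes near $\partial\Omega$, and is smooth up to $t=0$. We need three elementary properties.

*Size.* We have $\Theta=t^{-1}g(|x|^2/t)\,x^\perp$, where $g(s)=(1-e^{-s/4})/(2\pi s)$ satisfies $|g(s)|+|sg'(s)|\le C/(1+s)$. Therefore

$$
|x|^{-1}|\Theta|+|\nabla\Theta|\le \frac{C}{t+|x|^2}, \tag{7}
$$

and the same bound holds for $U$. It follows that

$$
\|U(t)\|_\infty^2+\|U(t)\|_4^4+\|\nabla U(t)\|_2^2+\|\nabla U(t)\|_\infty\le C/t. \tag{8}
$$

For $\tau\ge1$ we have $|U(\tau)-U(1)|\le|x|^{-1}e^{-|x|^2/4\tau}\mathbf 1_{\{|x|\ge1\}}$, so

$$
\|U(\tau)-U(1)\|_2^2\le C(1+\log\tau). \tag{9}
$$

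*Self-interaction.* The field $U\cdot\nabla U=-|U|^2x/|x|^2$ is the gradient of a radial function. Thus

$$
(U\cdot\nabla\phi,U)=0\qquad\text{for all }\phi\in\mathcal V. \tag{10}
$$

*Truncation error.* Since $\partial_t\Theta=\Delta\Theta$,

$$
R:=\Delta U-\partial_tU=\Theta\,\Delta\chi+2\nabla\chi\cdot\nabla\Theta.
$$

This field is supported in the annulus $\rho\le|x|\le2\rho$, and $|R|\le K/(1+t)$ by (7). It is odd in $x$, so it has mean zero. The Poincaré inequality on the annulus gives

$$
\|R(t)\|_*\le K/(1+t). \tag{11}
$$

### 2.3. The solution and its perturbation

We use the same existence theorem as [5], namely [8, Theorem 4]; see also [2, Theorem 3]. It applies to every $u_0\in L^{2,\infty}_\sigma\cap(L^2+L^\infty)$, hence to our data for every $\alpha$. It provides a unique global solution $u\in C((0,\infty);L^4_\sigma)$, with $t^{1/4}\|u(t)\|_4$ bounded on bounded time intervals, which satisfies

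$$
u(t)=S(t)u_0-\int_0^tS(t-s)\,\mathbb P\operatorname{div}(u\otimes u)(s)\,ds.
$$

Here $\mathbb P$ is the Leray projection, and $S$ has its usual extension to $L^2_\sigma+L^4_\sigma$. This statement contains no information about large times.

Put $v=u-\alpha U$. Its initial value $v_0$ is square integrable, divergence free and tangent to the boundary, so $v_0\in L^2_\sigma$. The field $U$ solves the Stokes system with force $-R$. Subtracting $\alpha$ times its Duhamel formula gives

$$
v(T+t)=S(t)v(T)+\int_0^tS(t-s)f(T+s)\,ds, \tag{12}
$$

first for $T=0$ and then, by the semigroup property, for all $T\ge0$. The force is

$$
\langle f,\phi\rangle=(u\cdot\nabla\phi,u)+\alpha(R,\phi).
$$

By (10) and (11),

$$
\|f(t)\|_*\le\|v\|_4^2+2|\alpha|\,\bigl\||U||v|\bigr\|_2+\frac{K|\alpha|}{1+t}. \tag{13}
$$

In particular, $t^{1/2}\|f(t)\|_*$ is bounded on bounded intervals. So (12) with $T=0$ and (6) with $p=2$ show that $v(t)\in L^2_\sigma$ for all $t$.

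Since $f\in L^2_{\rm loc}([1,\infty);\mathcal V')$, the standard linear theory [9, Chapter 3] applied to (12) with $T=1$ gives

$$
v\in C([1,\infty);L^2_\sigma)\cap L^2_{\rm loc}([1,\infty);\mathcal V),\qquad v'=-Av+f\in L^2_{\rm loc}([1,\infty);\mathcal V').
$$

Every function $w$ with this regularity satisfies $\frac d{dt}\|w\|_2^2=2\langle w',w\rangle$. Below, relations involving $\nabla v(t)$ or time derivatives hold for almost every $t$.

Finally, (7) gives $\|\Theta(t)-U(t)\|_p\le K/t$. It therefore suffices to prove (2) and (3) with $v$ in place of $u-\alpha\Theta$.

## 3. Proof of the theorem

Set

$$
m(t)=\|v(t)\|_2,\qquad D(t)=\|\nabla v(t)\|_2+|\alpha|t^{-1/2}.
$$

In Steps 1 and 2 the circulation $\alpha$ is arbitrary.

### Step 1. The dissipation grows at most logarithmically

We claim that

$$
\int_1^TD(t)^2\,dt\le K+C\alpha^2\log T\qquad\text{for all }T\ge1. \tag{14}
$$

Fix $T$, and compare $u$ with the time-independent field $W=\alpha U\bigl((1+|\alpha|)T\bigr)$. The difference $\alpha U(t)-W$ has Gaussian decay and is a smooth function of $t$ with values in $\mathcal V$. So $w=u-W$ has the same regularity as $v$, and

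$$
\langle w',\phi\rangle+(\nabla u,\nabla\phi)=(u\cdot\nabla\phi,u),\qquad\phi\in\mathcal V.
$$

Take $\phi=w$. We have $(u\cdot\nabla w,w)=0$, and $(W\cdot\nabla w,W)=0$ by (10). The right side therefore equals $(w\cdot\nabla w,W)=-(w\cdot\nabla W,w)$. On the left, $2(\nabla u,\nabla w)\ge\|\nabla u\|_2^2-\|\nabla W\|_2^2$. Hence, by (8),

$$
\frac d{dt}\|w\|_2^2+\|\nabla u\|_2^2\le\|\nabla W\|_2^2+2\|\nabla W\|_\infty\|w\|_2^2\le\frac CT\bigl(\alpha^2+\|w\|_2^2\bigr).
$$

Gronwall's lemma on $[1,T]$ and (9) give

$$
\int_1^T\|\nabla u\|_2^2\,dt\le C\bigl(\alpha^2+\|w(1)\|_2^2\bigr)\le K+C\alpha^2\log T.
$$

Since $D^2\le C\|\nabla u\|_2^2+C\alpha^2/t$ by (8), this proves (14).

### Step 2. The perturbation cannot stay large

Let

$$
y(t)=1+\int_0^t\|f(s)\|_*\,ds.
$$

Take the inner product of (12), for $T=0$, with $v(t)$. Since $\|\nabla S(t-s)v(t)\|_2\le D(t)$ by (5),

$$
m(t)^2=(S(t)v_0,v(t))+\int_0^t\langle f(s),S(t-s)v(t)\rangle\,ds\le\|S(t)v_0\|_2\,m(t)+y(t)D(t).
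$$

On the other hand, (13), (4) and the bound on $\|U\|_\infty$ in (8) give

$$
y'\le(Cm+Kt^{-1/2})\,D.
$$

If $\liminf_{t\to\infty}m(t)=0$, then (2) holds. Otherwise, take any $\delta$ with $0<\delta<\liminf_{t\to\infty}m(t)$. For all large $t$ we have $m\ge\delta$, $\|S(t)v_0\|_2\le\delta/2$ and $Kt^{-1/2}\le\delta$. The two inequalities above then become

$$
m^2\le2yD,\qquad y'\le CmD. \tag{15}
$$

Consequently

$$
\delta\,y'\le Cm^2D\le 2C\,yD^2.
$$

Integrate $y'/y$ and use (14). For large $t$ this yields

$$
y(t)\le Kt^\gamma,\qquad \gamma=C_0\alpha^2/\delta,
$$

where $C_0$ is an absolute constant. The first inequality in (15) now gives, for large $t$,

$$
D(t)\ge\frac{\delta^2}{2y(t)}\ge\frac{\delta^2}{2K}\,t^{-\gamma}.
$$

If $\gamma<1/2$, then $\int_1^TD^2\,dt$ grows at least like a positive power of $T$, contradicting (14). Thus $\gamma\ge1/2$, that is, $\delta\le2C_0\alpha^2$. This proves (2) with $C_1=2C_0$.

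### Step 3. Once small, the perturbation decays

For a time $T\ge1$ to be chosen, put

$$
\zeta_p(t)=t^{\frac12-\frac1p}\|v(T+t)\|_p,\qquad h(t)=t^{1/2}\|f(T+t)\|_*.
$$

By (13), Hölder's inequality and the bound on $\|U\|_4$ in (8),

$$
h(t)\le\zeta_4(t)^2+C|\alpha|\,\zeta_4(t)+K(T+t)^{-1/2}. \tag{16}
$$

By (12), (6) and the substitution $s=t\sigma$, we have for $2\le p<\infty$

$$
\zeta_p(t)\le C_p\|S(t/2)v(T)\|_2+C_p\int_0^1(1-\sigma)^{\frac1p-1}\sigma^{-\frac12}\,h(t\sigma)\,d\sigma. \tag{17}
$$

The kernel in (17) is integrable.

Let $Z(t)=\max_{[0,t]}\zeta_4$ and $L=\limsup_{t\to\infty}\zeta_4(t)$. Insert (16) into (17) with $p=4$. There is an absolute constant $C_2$ such that

$$
Z\le C_2\bigl(m(T)+KT^{-1/2}\bigr)+C_2(Z+|\alpha|)Z \tag{18}
$$

and, provided $\zeta_4$ is bounded,

$$
L\le C_2(L+|\alpha|)L. \tag{19}
$$

For (19) we used the reverse Fatou lemma and the limit in (5).

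Define the absolute constants

$$
\eta=\frac1{4C_2},\qquad \alpha_0=\eta\,\min\{1,C_1^{-1/2}\},
$$

and assume $|\alpha|\le\alpha_0$. Step 2 gives $\liminf_{t\to\infty}m(t)\le\eta^2$. We can therefore choose $T$ with

$$
m(T)+KT^{-1/2}<2\eta^2.
$$

If $Z(t)=\eta$ for some $t$, then (18) gives $\eta<\eta/2+\eta/2$, which is false. Since $Z$ is continuous and $Z(0)=0$, we conclude that $Z<\eta$ at all times.

Now (19) gives $L\le L/2$, so $L=0$. By (16), $h$ is bounded and tends to zero. Dominated convergence in (17), together with (5), gives $\zeta_p(t)\to0$ for every $p\in[2,\infty)$. Since $(T+t)/t\to1$, this proves (3). $\blacksquare$
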